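\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\bfM}{\mathbf M}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grm}{\mathfrak m}
\newcommand{\uA}{{\underline A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Trd}{Trd}
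\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\chp}{char}

\begin{document}

\title[Flatness in minimal rank]{On flatness of moduli schemes of abelian
varieties with definite quaternion multiplication of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem that the type D moduli scheme of
minimal rank with prime-to-$p$ polarization is flat of relative dimension
zero, for any ramification at $p\neq 2$. For unramified $p$, Yu's theorem
makes the same assertion for polarizations of arbitrary degree. We prove this
assertion when $p$ splits completely in the center of the quaternion algebra,
and we show that it is false otherwise.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{}
Let $p$ be an odd prime, $F$ a totally real field of degree $d$, and $B$ a
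totally definite quaternion $F$-algebra with canonical involution $*$. Fix a
$*$-stable $O_F$-order $O_B\subset B$ which is maximal at $p$. We consider
triples $\uA=(A,\lambda,\iota)$ over $\Z_{(p)}$-schemes, where $(A,\lambda)$
is a polarized abelian scheme of relative dimension $2d$ and
$\iota:O_B\to\End(A)$ is an action with
$\lambda\,\iota(a^*)=\iota(a)^t\lambda$. We impose the determinant condition
\[
{\rm (K)}\qquad
\chp(a\mid \Lie A)=N_{F/\Q}\bigl(T^2-(a+a^*)T+aa^*\bigr),
\qquad \forall\, a\in O_B,
\]
where $\chp$ is the characteristic polynomial. Let $\calM_{K,D}$ be the
coarse moduli scheme of such triples with $\deg\lambda=D^2$, and put
\[
\calM_K=\coprod_{D\ge 1}\calM_{K,D},\qquad
\calM_K^{(p)}=\coprod_{p\nmid D}\calM_{K,D}.
\]
These are the moduli schemes of type $D_1$ (the case $m=1$) of Yu \cite{yu}.
As there, $p$ is called \emph{unramified in $B$} if $p$ is unramified in $F$
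and $B$ splits at all places above $p$.

\subsection{The result}
According to \cite[Theorem 1.1]{yu}, the following schemes are flat over
$\Z_{(p)}$ with projective connected components of relative dimension zero:
(1) $\calM_K$, if $p$ is unramified in $B$; (2) $\calM_K^{(p)}$, always. We
prove (2) in full. Assertion (1) is false as stated, so we prove it in every
case where it is true and disprove it in all others.

\begin{thm}\label{main}\
\begin{enumerate}
\item Let $p$ be unramified in $B$.
\begin{enumerate}
\item If $p$ splits completely in $F$, then $\calM_{K,D}$ is finite and flat
over $\Z_{(p)}$ for every $D$.
\item Otherwise, the special fiber of $\calM_K$ has positive dimension, and
$\calM_K$ is not flat over $\Z_{(p)}$.
\end{enumerate}
\item For any ramification of $F$ and $B$ at $p$, the scheme $\calM_{K,D}$ is
finite and flat over $\Z_{(p)}$ for every $D$ prime to $p$.
\end{enumerate}
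In particular, $\calM_K$ in case {\rm (1a)} and $\calM_K^{(p)}$ in all cases
are flat, and their connected components are projective of relative dimension
zero.
\end{thm}

An instance of (1b) is $F=\Q(\sqrt5)$, $B=(-1,-1)_F$, $p=3$.

\subsection{The method and earlier work}
The idea for (2) is that (K) forces the Hodge filtration to be an
\emph{ideal} in a quadratic algebra, over any base. Such ideals are given by
monic polynomials. If $P$ is the Eisenstein polynomial, of degree $e$,
attached to a place above $p$, then the corresponding factor of the local
model is the space of factorizations
\[
g(T)h(T)=P(T)\qquad\text{or}\qquad (-1)^e g(X)g(-X)=P(X^2).
\]
These are $e$ equations in $e$ unknowns with finitely many solutions modulo
$p$, and flatness follows.

The proof in \cite{yu} classifies the skew-Hermitian modules, shows that the
Dieudonn\'e modules are free over $O_B\otimes W$, and applies the normal form
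theorem of Rapoport and Zink. It then lists the closed points of the local
model, separately in the matrix and division cases, and lifts them to
characteristic zero \cite[Sections 4, 5, 9, 10]{yu}. Here it suffices to
diagonalize one binary form and compute one Fitting ideal. No points are
listed or lifted, and the proof of (2) does not use the Frobenius operator.

\begin{remark}
Lifting closed points, as in \cite[Propositions 10.3 and 10.6]{yu}, shows
that the generic fiber is dense. It does not by itself exclude $p$-torsion,
as the ring $\Z_p[z]/(z^2,pz)$ shows, and the special fibers in question need
not be reduced (Remark~\ref{nonreduced}). The equations above settle this
point too. For assertion (1), \cite{yu} refers to
\cite[Theorem 4.5]{yu:lift}. We neither use nor assess that result;
Theorem~\ref{main}\,(1b) concerns the assertion as it appears in \cite{yu}.
\end{remark}

Several ingredients are due to others. Lemma~\ref{fitting} is one inclusion
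in Vollaard's comparison of the Kottwitz and Deligne--Pappas local models
\cite[Theorem 3]{vollaard}. She deduces it from a flatness theorem of Pappas
and Rapoport, and proves it directly for tame ramification; we use Fitting
ideals instead. Lemma~\ref{diagram} is the local model diagram of de Jong,
Deligne--Pappas and Rapoport--Zink \cite{dejong,dp,rz}. The good reduction
argument in Lemma~\ref{proper} is that of \cite[Lemma 2.3]{yu}. The proof of
(1a) is the classical deformation argument for lifting an endomorphism of an
elliptic curve. The family in (1b) is of Moret-Bailly type \cite{mb}. Yu uses
such families for $F=\Q$ and $p$ ramified in $B$, and suggests them for other
fields \cite[Section 12 and Remark 1.4\,(5)]{yu}. For type D local models of
higher rank, where a spin condition is imposed, see Yang, Zachos and Zhao
\cite{yzz}. None of these works is needed to follow the proofs below.

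\section{Moduli spaces}\label{sec:2}

Fix an uncountable algebraically closed field $k$ of characteristic $p$, and
put $W=W(k)$. An \emph{Artin ring} means an Artinian local $W$-algebra with
residue field $k$. A subscript $R$ denotes base change from $W$ to $R$.

The triples of degree $D^2$ form a separated Deligne--Mumford stack of finite
type over $\Z_{(p)}$. Its map to the separated finite type scheme
$\calM_{K,D}$ is bijective on isomorphism classes of geometric points, and
the structure sheaf of $\calM_{K,D}$ embeds in the direct image of that of
the stack. For a triple $\uA$ over $k$, let $R_\uA$ pro-represent the functor
$\Def$ of deformations of $\uA$ to Artin rings which satisfy (K).

\begin{lemma}\label{proper}
The scheme $\calM_{K,D}$ is proper over $\Z_{(p)}$, and its generic fiber is
finite.
\end{lemma}

\begin{proof}
Take a triple over the fraction field of a discrete valuation ring. After a
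finite extension, $A$ has semi-abelian reduction
\cite[IX, Th\'eor\`eme 3.6]{sga7}. The rational character group of the toric
part is a vector space over the division algebra $B$, and its $\Q$-dimension
is at most $2d<[B:\Q]$. So it is zero, and $A$ has good reduction. Then
$\lambda$ and $\iota$ extend, and (K) persists. This verifies the valuative
criterion.

For a triple over $\C$, identify $H_1(A,\Q)$ with $B$. The Riemann form is
$\Trd_{B/\Q}(xby^*)$ for some $b=-b^*\ne0$. The complex structure is right
multiplication by some $j\in B\otimes\R$ with $j^2=-1$ and $jbj^*=b$. As
$j^*=j^{-1}$, the element $j$ lies in the centralizer
$F(b)\otimes\R\simeq\C^d$ of $b$, which leaves finitely many choices. There
are countably many $b$ and countably many lattices in $B$. So
$\calM_{K,D}(\C)$ is countable, and hence finite.
\end{proof}

A flat scheme of finite type over $\Z_{(p)}$ with finite generic fiber is
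quasi-finite. This gives the following reduction.

\begin{cor}\label{criterion}
If $R_\uA$ is $p$-torsion free for all $\uA\in\calM_{K,D}(k)$, then
$\calM_{K,D}$ is finite and flat over $\Z_{(p)}$. If $\calM_{K,D}(k)$ is
infinite, then $\calM_{K,D}$ is not flat.
\end{cor}

\begin{proof}
Under the first hypothesis the stack is flat, so the structure sheaf of
$\calM_{K,D}$ is $p$-torsion free. Both assertions now follow from
Lemma~\ref{proper}.
\end{proof}

\section{Skew-Hermitian modules}\label{sec:3}

\subsection{}\label{sec:31}
The ring $O_F\otimes W$ is a product of discrete valuation rings. Let
$\calO=W[\pi]=W[T]/(P)$ be one of them. Here $\pi$ is a uniformizer of the
completion $F_v$ below $\calO$, and $P$ is Eisenstein of degree $e$. Let
$\tau:\calO\to W$ be the coefficient of $\pi^{e-1}$; it generates the
$\calO$-module $\Hom_W(\calO,W)$.

The corresponding factor of $O_B\otimes W$ is the order
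\[
\calD=\begin{pmatrix}\calO&u\calO\\ \calO&\calO\end{pmatrix},
\quad\text{generated over $\calO$ by}\quad
\epsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&u\\1&0\end{pmatrix},
\]
where $u=1$ if $B_v$ is split and $u=\pi$ otherwise. We have
\[
\epsilon^*=1-\epsilon,\qquad \Pi\epsilon=\epsilon^*\Pi,\qquad
\Pi^*=-\Pi,\qquad \Pi^2=u.
\]
This order is hereditary, so a $\calD$-module which is finite free over $W$
is projective \cite[Theorem 39.14 and Corollary 10.7]{reiner}.

Condition (K) can be tested one factor at a time. Indeed, by Amitsur's
formula \cite{amitsur}, the characteristic polynomial of a linear combination
$\sum t_ia_i$ of matrices is a universal integral polynomial in $T$, the
$t_i$, and the coefficients of the characteristic polynomials of monomials in
the $a_i$. So if a finite free $R$-module $L$ with $O_B$-action satisfies
(K), the same identity holds for all $a\in O_B\otimes W$. Using the central
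idempotents, we see that (K) holds if and only if each factor $L_\calO$
satisfies
\begin{equation}\label{eq:K}
\chp(a\mid L_\calO)=N_{\calO/W}\bigl(T^2-(a+a^*)T+aa^*\bigr),
\qquad\forall\, a\in\calD .
\end{equation}

\subsection{}
We need two lemmas of linear algebra.

\begin{lemma}\label{normal}
Let $M$ be a $\calD$-module, free of rank $4$ over $\calO$, with a perfect
alternating $W$-bilinear form $\psi$ such that $\psi(ax,y)=\psi(x,a^*y)$.
After exchanging $\epsilon$ and $\epsilon^*$ if necessary, we can write
\[
M=\calE\oplus\calE,\qquad \calE=\calO[X]/(X^2-w),\qquad w\in\{1,u\},
\]
in such a way that $\calD$ acts by
\begin{equation}\label{eq:action}
\epsilon\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\Pi\mapsto\begin{pmatrix}0&(u/w)X\\X&0\end{pmatrix},
\end{equation}
both summands are isotropic, and $\psi((x,0),(0,y))=\tau\det(x,y)$. Here
$\det$ is taken in the $\calO$-basis $1,X$ of $\calE$.
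\end{lemma}

\begin{proof}
Write $\psi=\tau\circ\Psi$ with $\Psi$ perfect and $\calO$-bilinear. Since
$\epsilon^*\epsilon=0$, the summands $N=\epsilon M$ and $N'=\epsilon^*M$ are
isotropic. They are therefore dual to each other, and of rank two. The
colengths of $\Pi N\subset N'$ and $\Pi N'\subset N$ add up to $2\ord(u)$, so
we may assume that the first is $\ord(w)$ with $w\in\{1,u\}$.

The form $\Psi(x,\Pi y)$ on $N$ is symmetric, and its discriminant has
valuation $\ord(w)\le1$. As $p$ is odd, it can be diagonalized, and all units
of $\calO$ are squares. So we can identify $N$ with $\calE$ in such a way
that
\[
\Psi(x,\Pi y)=x_1y_1-wx_2y_2=\det(x,Xy)
\]
for $x=x_1+x_2X$ and $y=y_1+y_2X$. Now identify the dual module $N'$ with
$\calE$ so that $\Psi:N\times N'\to\calO$ becomes $\det$. Then $\Pi:N\to N'$
is multiplication by $X$, and $\Pi^2=u$ determines $\Pi$ on $N'$.
\end{proof}

\begin{lemma}\label{fitting}
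Let $R$ be an Artin ring and $I\subset\calO_R^2$ an $\calO_R$-submodule.
Suppose that $Q=\calO_R^2/I$ is free over $R$ and that $\chp(\pi\mid Q)=P$.
Then $I=I^\perp$ for the perfect $R$-bilinear form $\tau\det$.
\end{lemma}

\begin{proof}
As an $R[T]$-module, $Q$ is presented by the matrix $T-\pi$, so its zeroth
Fitting ideal is $(P)$. Fitting ideals commute with base change. Hence the
zeroth Fitting ideal of $Q$ over $\calO_R=R[T]/(P)$ is zero. This ideal is
generated by the elements $\det(x,y)$ with $x,y\in I$, so $I\subset I^\perp$.
Both are direct summands of $R$-rank $e$, so they are equal.
\end{proof}

\section{Computation of the local model}\label{sec:4}

Let $\uA\in\calM_K^{(p)}(k)$, and let $M$ be its covariant Dieudonn\'e
module, with its $O_B$-action and the perfect alternating form $\psi$ given
by $\lambda$. Let $\calF_0\subset M_k=H_1^{\rm DR}(A/k)$ be the Hodge
filtration, so that $M_k/\calF_0=\Lie A$. For an Artin ring $R$, let
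$\bfM(R)$ be the set of $O_B$-stable $R$-direct summands $\calF\subset M_R$
lifting $\calF_0$ such that $\calF=\calF^\perp$ and $M_R/\calF$ satisfies
(K).

\begin{prop}\label{model}
The functor $\bfM$ is pro-represented by a finite free $W$-algebra $S$.
\end{prop}

\begin{proof}
The idempotents of $O_F\otimes W$ split $M$ orthogonally, and by
Section~\ref{sec:31} they split $\bfM$ into a product. So we may replace $M$
by its factor over one ring $\calO$. The quotient of $M_k$ by the Lagrangian
$\calF_0$ then has dimension $2e$ by \eqref{eq:K}. Thus $M$ has $\calO$-rank
$4$, and we write $M=\calE\oplus\calE$ as in Lemma~\ref{normal}.

\smallskip
\emph{Step 1. The $\calD$-stable Lagrangian summands of $M_R$ whose quotient
satisfies \eqref{eq:K} are exactly the modules $I\oplus I$, where $I$ is an
ideal of $\calE_R$ such that}
\begin{equation}\label{eq:ideal}
Q=\calE_R/I\ \text{ is free over } R,\qquad \chp(\pi\mid Q)=P.
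\end{equation}

Let $\calF$ be such a summand. Stability under $\epsilon$ gives
$\calF=I\oplus I'$ with $\calO_R$-submodules $I,I'\subset\calE_R$, and
$\calF=\calF^\perp$ means that $I'=I^\perp$ for $\tau\det$. Condition
\eqref{eq:K} for $a=\epsilon$ and $a=\pi\epsilon$ gives \eqref{eq:ideal}. So
$I'=I$ by Lemma~\ref{fitting}. Stability under $\Pi$ now gives $XI\subset I$,
that is, $I$ is an ideal.

Conversely, let $I$ be an ideal satisfying \eqref{eq:ideal}. Then $I\oplus I$
is $\calD$-stable, and it is Lagrangian by Lemma~\ref{fitting}. The map
$\calD\to\Mat_2(\calE)$ of \eqref{eq:action} carries $*$ to the adjugate, so
the image of $a$ has trace $a+a^*$ and determinant $aa^*$. Its entries
commute, whence
\[
\chp(a\mid Q\oplus Q)=\det\bigl(T^2-(a+a^*)T+aa^*\mid Q[T]\bigr).
\]
The determinant of a polynomial in $\pi$ is a resultant, which depends only
on the characteristic polynomial of $\pi$. We may therefore replace $Q$ by
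$\calO_R$ on the right, and we obtain \eqref{eq:K}.

\smallskip
\emph{Step 2. The equations.} A quotient ring of $R[T]$ which is finite free
over $R$ equals $R[T]/(g)$ for a unique monic $g$.

If $w=1$, then $\calE_R=R[T]/(P)\times R[T]/(P)$. So
$Q=R[T]/(g)\times R[T]/(h)$, and the ideals satisfying \eqref{eq:ideal}
correspond to the monic solutions of
\begin{equation}\label{eq:split}
g(T)h(T)=P(T).
\end{equation}
If $w=\pi$, then $\calE_R=R[X]/(P(X^2))$ and $Q=R[X]/(g)$ with $\deg g=e$. On
$Q$ we have $\det(T^2-\pi)=\det(T-X)\det(T+X)$. So the ideals correspond to
the monic solutions of
\begin{equation}\label{eq:ram}
(-1)^eg(X)g(-X)=P(X^2).
\end{equation}

In both cases the degrees are fixed by $\calF_0$. The unknowns are the $e$
non-leading coefficients $z_1,\dots,z_e$. Comparing coefficients gives $e$
equations $f_1,\dots,f_e$; for \eqref{eq:ram}, note that both sides are even
and monic of degree $2e$. Since $P\equiv T^e \pmod p$, the only solution over
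$k$ is $z=0$. Hence $\bfM$ is pro-represented by
\[
S=W[[z_1,\dots,z_e]]/(f_1,\dots,f_e),
\]
and $f_1,\dots,f_e,p$ is a system of parameters of the regular local ring
$W[[z_1,\dots,z_e]]$. It is therefore a regular sequence, and $S$ is finite
free over $W$.
\end{proof}

\begin{remark}\label{nonreduced}
For $e=1$, equation \eqref{eq:ram} gives $W[z]/(z^2-\pi)$. So $S/pS$ need not
be reduced, even when $F=\Q$.
\end{remark}

\begin{lemma}\label{diagram}
Some power series ring over $R_\uA$ is isomorphic to a power series ring over
$S$.
\end{lemma}

\begin{proof}
Let $\Def^\square(R)$ be the set of deformations $\uA_R\in\Def(R)$ together
with an $O_B\otimes R$-linear isometry $\gamma:M_R\to H_1^{\rm DR}(A_R/R)$
lifting the identity. This functor is pro-representable, since the conditions
on the matrix of $\gamma$ are closed. It maps to $\Def$ by forgetting
$\gamma$, and to $\bfM$ by pulling back the Hodge filtration. A formally
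smooth map of pro-representable functors is given by a power series extension
\cite[Proposition 2.5]{schlessinger}, so it suffices to show that both maps
are formally smooth.

Let $R=R'/\gra$ with $\gra^2=0$, and let $(\uA_R,\gamma)\in\Def^\square(R)$.
By Grothendieck--Messing theory \cite[Chapter V]{messing}, the crystal of
$A_R$ gives a free $R'$-module $H'$ lifting $H_1^{\rm DR}(A_R/R)$, with its
$O_B$-action and perfect form $\psi'$. Lifts of $\uA_R$ to $R'$ correspond to
$O_B$-stable Lagrangian summands of $H'$ lifting the Hodge filtration. Such a
lift has de Rham homology $H'$, and its Lie algebra is the quotient by the
summand. For both maps it is thus enough to lift $\gamma$ to an $O_B$-linear
isometry $M_{R'}\to H'$.

As $M$ is projective over $O_B\otimes W$, there is an $O_B\otimes R'$-linear
lift $\gamma'$. Write $\psi'(\gamma'x,\gamma'y)=\psi(x,(1+n)y)$. Then $n$ is
$O_B$-linear, self-adjoint, and zero modulo $\gra$. Hence
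$\gamma'\circ(1-n/2)$ is the required isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (2)}]
By Proposition~\ref{model} and Lemma~\ref{diagram}, the ring $R_\uA$ is
$p$-torsion free. Apply Corollary~\ref{criterion}.
\end{proof}

\section{Polarizations of arbitrary degree}\label{sec:5}

From now on $p$ is unramified in $B$, and we fix an identification
$O_B\otimes\Z_p=\Mat_2(O_F\otimes\Z_p)$.

\subsection{The completely split case}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (1a)}]
Let $\uA\in\calM_K(k)$. Since $O_B\otimes\Z_p=\prod_{v|p}\Mat_2(\Z_p)$, we
have $A[p^\infty]=\prod_{v|p}H_v^2$. On $H_v^2$ the polarization has the form
$\left(\begin{smallmatrix}0&\mu_v\\-\mu_v&0\end{smallmatrix}\right)$ for an
isogeny $\mu_v=\mu_v^t:H_v\to H_v^t$. Condition (K) says exactly that each
$H_v$ has dimension one, so it imposes nothing on deformations. Being
isogenous to its dual, $H_v$ has height two. It is thus the $p$-divisible
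group of an elliptic curve, and its deformation ring is $W[[t]]$. By the
Serre--Tate theorem \cite[Theorem 1.2.1]{katz}, deforming an abelian variety
is equivalent to deforming its $p$-divisible group. Hence
\[
R_\uA=\widehat{\bigotimes}_{v|p}\,W[[t]]/\gra_v,
\]
where $\gra_v$ defines the locus to which $\mu_v$ lifts. Drop the index $v$.
We show that $\gra=(f)$ with $p\nmid f$. Then each factor is finite free over
$W$ by Weierstrass preparation, and Corollary~\ref{criterion} applies.

Let $\grm=(p,t)$. For large $n$, the kernel of
$W[[t]]/(\grm\gra+\grm^n)\to W[[t]]/(\gra+\grm^n)$ is $\gra/\grm\gra$, and it
has square zero. By Grothendieck--Messing theory, $\mu$ lifts to an
intermediate quotient exactly when the induced map from the Hodge line of $H$
to the line $\Lie H^t$ vanishes there. This is one equation. So
$\gra/\grm\gra$ is cyclic, and $\gra=(f)$.

The principal polarization of the elliptic curve lifts to all deformations.
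It identifies $\mu$ with a nonzero endomorphism $\phi$ of $H$. Since $\mu$
gives a symmetric form on the Dieudonn\'e module and the polarization gives
an alternating one, $\phi$ has trace zero.

If $H$ is ordinary, then $\phi=(c,-c)$ on $\mu_{p^\infty}\times\Q_p/\Z_p$
with $0\ne c\in\Z_p$. In the Serre--Tate coordinate $q=1+t$, it lifts exactly
where $q^c=q^{-c}$ \cite[Theorem 2.1]{katz}. So we can take $f=(1+t)^{2c}-1$,
which is nonzero modulo $p$.

If $H$ is supersingular, then $\End(H)$ has no zero divisors and $\phi$ is
not a scalar. So $\phi^2=-\det\phi\in\Z_p$ is not a square in $\Z_p$. Suppose
that $p\mid f$. Then $\phi$ lifts to the universal deformation over $k[[t]]$,
whose generic fiber is ordinary. On the \'etale quotient of that fiber, which
has height one, $\phi$ acts by a square root of $\phi^2$ in $\Z_p$. This is a
contradiction.
\end{proof}

\subsection{A family in the remaining case}

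\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (1b)}]
By Corollary~\ref{criterion}, it suffices to find $D$ for which
$\calM_{K,D}(k)$ is infinite.

\smallskip
\emph{Step 1. A base point.} Let $E$ be a supersingular elliptic curve over
$k$, with Dieudonn\'e module $M(E)$. Put $N=M(E)\otimes_\Z O_F$ and
$\Delta=\End(E)\otimes_\Z F$. Choose a quadratic extension $L/F$ which is
non-split at every place where $B$ or $\Delta$ ramifies. It splits $B$ and
embeds in $\Delta$, so
\[
B\subset B\otimes_FL\simeq\Mat_2(L)\subset\Mat_2(\Delta).
\]
Thus $B$ acts on $(E\otimes_\Z O_F)^2$ up to isogeny. By the Skolem--Noether
theorem, this embedding is conjugate in $\Mat_2(\Delta)\otimes\Q_p$ to the
standard embedding of $B\otimes\Q_p=\Mat_2(F\otimes\Q_p)$. So the rational
Dieudonn\'e module is isomorphic to $N[1/p]^2$ with the standard matrix
action. The lattice $N^2$, together with $O_B$-stable lattices in the Tate
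modules away from $p$, defines an abelian variety $A$ with an $O_B$-action
$\iota$ and Dieudonn\'e module $N^2$.

There is a polarization $\lambda$ compatible with $\iota$
(cf.~\cite[Lemma 9.2]{kottwitz}). Namely, take any polarization $\lambda'$
and an orthogonal $\Q$-basis $b_r\in O_B$ of $B$ for the positive form
$(a,b)=\Trd_{B/\Q}(ab^*)$, and clear denominators in
$\sum_r(b_r,b_r)^{-1}\iota(b_r)^t\lambda'\iota(b_r)$.

\smallskip
\emph{Step 2. Varying the lattice.} The module $M(E)$ has a basis $x,y$ with
$\sfF x=\sfV x=y$ and $\sfF y=\sfV y=px$. Decompose $N=\bigoplus_iN^i$ over
the embeddings $i:O_F\to W$, and write $i\mapsto i+1$ for the action of
Frobenius on them. Then $N^i=\langle x_i,y_i\rangle$, with
\[
\sfF x_i=y_{i+1},\quad \sfF y_i=px_{i+1},\quad
\sfV x_i=y_{i-1},\quad \sfV y_i=px_{i-1}.
\]
As $p$ does not split completely, some embedding, denoted $0$, differs from
its neighbors $1$ and $-1$. For $t\in k$ with Teichm\"uller lift $[t]$,
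define $N_t\subset N[1/p]$ by keeping $N^i$ for $i\ne0$ and replacing $N^0$
with
\[
N_t^0=\langle x_0+p^{-1}[t]y_0,\ y_0\rangle .
\]
These lattices are pairwise distinct. Each of the inclusions
\begin{align*}
\sfF N^{-1}=\sfV N^{1}&=\langle px_0,\ y_0\rangle\subset N_t^0,\\
\sfF N_t^0&=\langle y_1+[t^p]x_1,\ px_1\rangle\subset N^1,\\
\sfV N_t^0&=\langle y_{-1}+[t^{1/p}]x_{-1},\ px_{-1}\rangle\subset N^{-1}
\end{align*}
has colength one. So $N_t$ is a Dieudonn\'e module, and
$N_t/\sfV N_t\simeq O_F\otimes k$.

The inclusion $(pN_t)^2\subset N^2$ has colength $4d$. It defines an
$O_B$-linear isogeny $\rho_t:A_t\to A$ of degree $p^{4d}$. We have
$\Lie A_t\simeq(O_F\otimes k)^2$ with the standard action, so (K) holds.
Therefore $A_t$, polarized by $\rho_t^*\lambda$, gives a point of
$\calM_{K,D}(k)$, with $D$ independent of $t$.

The isogeny $\rho_t$ determines $t$ through its image on Dieudonn\'e modules.
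For any abelian variety $A'$ the group $\Hom(A',A)$ is countable, so
$A_t\simeq A'$ for at most countably many $t$. Since $k$ is uncountable,
$\calM_{K,D}(k)$ is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amitsur} S.~A.~Amitsur, On the characteristic polynomial of a sum of
matrices. {\it Linear and Multilinear Algebra}~{\bf 8} (1980), 177--182.

\bibitem{dp} P.~Deligne and G.~Pappas, Singularit\'es des espaces de modules
de Hilbert, en les caract\'eristiques divisant le discriminant.
{\it Compositio Math.}~{\bf 90} (1994), 59--79.

\bibitem{sga7} A.~Grothendieck, {\it Groupes de monodromie en g\'eom\'etrie
alg\'ebrique I} (SGA 7 I). Lecture Notes in Math.~288, Springer, 1972.

\bibitem{dejong} A.~J.~de Jong, The moduli spaces of principally polarized
abelian varieties with $\Gamma_0(p)$-level structure.
{\it J. Algebraic Geom.}~{\bf 2} (1993), 667--688.

\bibitem{katz} N.~M.~Katz, Serre--Tate local moduli. {\it Surfaces
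alg\'ebriques}, 138--202. Lecture Notes in Math.~868, Springer, 1981.

\bibitem{kottwitz} R.~E.~Kottwitz, Points on some Shimura varieties over
finite fields. {\it J. Amer. Math. Soc.}~{\bf 5} (1992), 373--444.

\bibitem{messing} W.~Messing, {\it The crystals associated to Barsotti--Tate
groups: with applications to abelian schemes}. Lecture Notes in Math.~264,
Springer, 1972.

\bibitem{mb} L.~Moret-Bailly, Familles de courbes et de vari\'et\'es
ab\'eliennes sur $\mathbf P^1$. {\it Ast\'erisque}~{\bf 86} (1981), 109--140.

\bibitem{rz} M.~Rapoport and Th.~Zink, {\it Period spaces for $p$-divisible
groups}. Ann. of Math. Studies 141, Princeton Univ. Press, 1996.

\bibitem{reiner} I.~Reiner, {\it Maximal orders}. Academic Press, 1975.

\bibitem{schlessinger} M.~Schlessinger, Functors of Artin rings.
{\it Trans. Amer. Math. Soc.}~{\bf 130} (1968), 208--222.

\bibitem{vollaard} I.~Vollaard, On the Hilbert--Blumenthal moduli problem.
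{\it J. Inst. Math. Jussieu}~{\bf 4} (2005), 653--683.

\bibitem{yzz} J.~Yang, I.~Zachos and Z.~Zhao, On $p$-adic integral moduli
schemes and local models for PEL type D. arXiv:2602.23813 (2026).

\bibitem{yu:lift} C.-F.~Yu, Lifting abelian varieties with additional
structures. {\it Math. Z.}~{\bf 242} (2002), 427--441.

\bibitem{yu} C.-F.~Yu, On reduction of moduli schemes of abelian varieties
with definite quaternion multiplications. {\it Ann. Inst. Fourier
(Grenoble)}~{\bf 71} (2021), 539--613. Statements and numbering are cited
from the latest version of arXiv:1306.1400.

\end{thebibliography}
\end{document}
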